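\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gX}{\mathfrak X}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Boundedness of wall classes on irreducible symplectic manifolds}
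\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Amerik and Verbitsky conjectured that the primitive classes defining
faces of K\"ahler cones have bounded square in each deformation class
of irreducible symplectic manifolds, and proved this for $b_2\ge 5$.
Using polarised moduli and the geometry of hyperbolic $3$-space, we
prove the remaining case $b_2=4$, for orbifolds as well as for
manifolds.
\end{abstract}

\section{Introduction}\label{sec:intro}

An irreducible symplectic manifold, or hyperk\"ahler manifold, is a
compact K\"ahler manifold $X$ with trivial fundamental group whose
holomorphic $2$-forms are the multiples of one symplectic form. Much
of its geometry is governed by the Beauville form $q$, an integral
quadratic form of signature $(3,b_2-3)$ on $H^2(X,\ZZ)$. We refer
to~\cite{Huy} and~\cite{Mar} for the general theory.

The K\"ahler cone of $X$ is cut out of the positive cone by
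hyperplanes orthogonal to primitive integral classes of negative
square. We call these wall classes. On a K3 surface they have square
$-2$, but in higher dimension other values occur. Their parallel
transports are the primitive MBM classes of Amerik and Verbitsky, who
conjectured in~\cite{AV1} that the squares are bounded by a constant
depending only on the deformation class. They proved the conjecture for
$b_2\ge 5$ in~\cite{AV3} and~\cite{AV5}: it is the main step in their
proof of the Morrison--Kawamata cone conjecture. There is a version
for singular varieties, also for $b_2\ge 5$, due to Lehn, Mongardi and
Pacienza~\cite{LMP}. If $b_2=3$ there are no classes of negative
square.

In this paper we settle the remaining case, $b_2=4$. No smooth example
with this Betti number is known, but there are examples among the
four-dimensional symplectic orbifolds of~\cite{Me2}. We therefore
allow orbifolds throughout.

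In Section~\ref{sec:symplectic} we recall the theory of periods and
twistor families. For $b_2=4$ the lines of negative square form a
hyperbolic $3$-space $\HH$, and the wall classes determine a closed
subset $W\subset\HH$ consisting of rational points. This description
goes back to~\cite{AV2}.

A class $y$ of positive square determines a plane in $\HH$, which is
the period domain for the polarisation $y$. In
Section~\ref{sec:monodromy} we use the algebraicity of the polarised
period map to show that this plane meets $W$ in finitely many orbits
of the monodromy group. In Section~\ref{sec:ample} we show that the
ample cone contains a neighbourhood of the polarisation whose radius
depends only on the degree. This gives control of $W$ in a collar of
constant width around each such plane.

The main result is Theorem~\ref{main}, which says that $W$ is a finite
union of monodromy orbits. The conjecture for all irreducible
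symplectic manifolds follows (Corollary~\ref{all}).

The method of~\cite{AV3} and~\cite{AV5} is not available here. It uses
unipotent dynamics to show that infinitely many orbits of walls would
be dense. For $b_2=4$ the stabiliser of a negative vector is compact,
and infinitely many orbits of rational points of $\HH$ need not be
dense: they can converge to a rational point, or escape into a cusp.
The collars exclude both possibilities.

Section~\ref{sec:aut} contains an application to automorphisms.
Extending work of Oguiso~\cite{Og} and of Denisi, Onorati, Rizzo and
Viktorova~\cite{DORV}, Amerik, Soldatenkov and Verbitsky~\cite{ASV}
proved that for $b_2\ge 6$ a non-isotrivial polarised family has a
dense set of fibres with infinitely many birational automorphisms.
They expect the condition on $b_2$ to be unnecessary. We prove their
statement for $b_2=4$, with biregular automorphisms.

\section{Symplectic orbifolds and twistor families}\label{sec:symplectic}

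We first state the results that we need from the literature, and then
translate the problem into hyperbolic geometry.

\begin{definition}
An irreducible symplectic orbifold is a compact K\"ahler orbifold $X$
such that
\begin{itemize}
\item[{\rm (i)}] the singular locus has codimension at least $4$;
\item[{\rm (ii)}] the smooth locus is simply connected;
\item[{\rm (iii)}] the holomorphic $2$-forms on the smooth locus are
the multiples of one symplectic form.
\end{itemize}
\end{definition}

Let $\dim X=2n$. The canonical class of $X$ is trivial, and
$\Pic(X)=H^2(X,\ZZ)\cap H^{1,1}(X)$. The Beauville form satisfies the
Fujiki relation $\alpha^{2n}=c\,q(\alpha)^n$ with $c>0$. We write
$(\ ,\ )$ for its bilinear form. The positive cone $\cC_X$ is the
component of $\{\alpha\in H^{1,1}(X,\RR)\mid q(\alpha)>0\}$ that
contains the K\"ahler cone $\cK_X$.

\begin{definition}
A wall class of $X$ is a primitive class $z\in\Pic(X)$ with $q(z)<0$
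such that the boundary of $\cK_X$ contains a non-empty open subset of
the hyperplane $z^\perp\subset H^{1,1}(X,\RR)$.
\end{definition}

We fix a deformation class $\gX$ of irreducible symplectic orbifolds.
Quotient singularities of codimension at least $3$ are
rigid~\cite{Sch}, so all deformations are locally trivial. Thus $n$,
$c$, the largest order $g$ of a local group, and the lattice
$\Lambda\cong H^2(X,\ZZ)$ depend only on $\gX$.

Let $\gM$ be the moduli space of pairs $(X,\phi)$, where $X\in\gX$ and
$\phi\colon H^2(X,\ZZ)\to\Lambda$ is an isometry. We use the marking
$\phi$ to regard cohomology classes as elements of $\Lambda_\RR$. The
period of $(X,\phi)$ is the oriented plane $P\subset\Lambda_\RR$
spanned by the real and imaginary parts of the symplectic form, so
$H^{1,1}(X,\RR)=P^\perp$. It belongs to the complex manifold $\Omega$
of oriented positive definite planes. We fix a connected component
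$\gM^0$ of $\gM$. Its stabiliser $\Gamma\subset\Orth(\Lambda)$ is the
monodromy group.

\begin{theorem}\label{known}
Let $(X,\phi)\in\gM^0$ have period $P$.
\begin{itemize}
\item[{\rm (i)}] The universal deformation space $\Def(X)$ is smooth,
its fibres belong to $\gX$, and $\Def(X)\to\Omega$ is a local
isomorphism. The union of the K\"ahler cones of the fibres $X_t$ is
open in the bundle with fibres $H^{1,1}(X_t,\RR)$.
\item[{\rm (ii)}] The period map $\gM^0\to\Omega$ is surjective.
\item[{\rm (iii)}] If $\Pic(X)=0$ then $\cK_X=\cC_X$. If $\Pic(X)$
contains a class of positive square then $X$ is projective.
\item[{\rm (iv)}] Let $\kappa\in\cK_X$ and $F=P\oplus\RR\kappa$. Every
oriented plane in $F$ is the period of a point of $\gM^0$ that has a
K\"ahler class in $F$.
\item[{\rm (v)}] If $(X',\phi')\in\gM^0$ also has period $P$ and
$\phi(\cK_X)\cap\phi'(\cK_{X'})\ne\emptyset$, then $\phi^{-1}\phi'$ is
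induced by an isomorphism $X\to X'$.
\end{itemize}
\end{theorem}

Part~(i) combines the local Torelli theorem with the Kodaira--Spencer
stability theorem~\cite{KS}, whose proof by harmonic theory applies
also to orbifolds. The points in~(iv) are the fibres of the twistor
family of $\kappa$. For manifolds see~\cite{Huy} for (i)--(iv);
part~(v) is Verbitsky's Torelli theorem~\cite{Ve} in the form given
in~\cite[Theorem~1.3]{Mar}. For orbifolds see Menet~\cite{Me1} and,
for~(v), Menet and Rie\ss~\cite{MR}.

From now on we assume that $b_2=4$, unless the contrary is stated. Then
$\Lambda$ has signature $(3,1)$, and the set $\HH$ of negative definite
lines in $\Lambda_\RR$ is hyperbolic $3$-space. A point of $\HH$ is
called rational if it is spanned by a vector of $\Lambda$. The map
$\zeta\mapsto\zeta^\perp$ identifies $\HH$ with the space of positive
definite $3$-dimensional subspaces.

Since $\HH$ is contractible, there are exactly two continuous ways of
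orienting these subspaces. A marked orbifold chooses one of them, by
means of $P\oplus\RR\kappa$ with $\kappa\in\cC_X$, and the choice is
constant on $\gM^0$. In particular, two points of $\gM^0$ with the
same period have the same positive cone.

\begin{definition}
Let $U\subset\HH$ be the set of lines $\zeta$ such that
$\zeta^\perp=P\oplus\RR\kappa$ for some point of $\gM^0$ with period
$P$ and some K\"ahler class $\kappa$ on it. We put $W=\HH\setminus U$.
\end{definition}

Both $U$ and $W$ are $\Gamma$-invariant. The next proposition is
essentially the case $b_2=4$ of the description of hyperk\"ahler
periods in~\cite{AV2}. We give the proof so as to cover orbifolds.

\begin{proposition}\label{walls}
The set $W$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] It is closed in $\HH$ and its points are rational.
\item[{\rm (ii)}] If $(X,\phi)\in\gM^0$ has period $P$, then $\cK_X$
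is a connected component of the complement in $\cC_X$ of the
hyperplanes $\zeta^\perp$ with $\zeta\in W$ and $\zeta\subset P^\perp$.
\item[{\rm (iii)}] Its points are exactly the lines spanned by wall
classes of points of $\gM^0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Consider the space of pairs $(P,\kappa)$ with $P\in\Omega$,
$\kappa\in P^\perp$ and $q(\kappa)>0$. The map
$(P,\kappa)\mapsto(P\oplus\RR\kappa)^\perp$ is open, because it is
$\Orth(\Lambda_\RR)$-equivariant and $\HH$ is homogeneous. By
Theorem~\ref{known}(i) the pairs that come from K\"ahler classes on
points of $\gM^0$ form an open set. Hence $U$ is open.

Suppose that $\zeta$ is not rational. Every non-zero vector of
$\Lambda$ has non-zero projection to $\zeta^\perp$, so it is orthogonal
to only one plane in $\zeta^\perp$. We can therefore choose an
oriented plane $P\subset\zeta^\perp$ with $P^\perp\cap\Lambda=0$. By
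Theorem~\ref{known}(ii) and~(iii) it is the period of some
$(X,\phi)\in\gM^0$ with $\cK_X=\cC_X$. The line
$\zeta^\perp\cap P^\perp$ meets $\cC_X$, so $\zeta\in U$.

(ii) The complement in question is
\[
\cC'=\{\kappa\in\cC_X\mid (P\oplus\RR\kappa)^\perp\in U\}.
\]
It contains $\cK_X$, which is open and connected, so it is enough to
show that $\cK_X$ is closed in $\cC'$. Let $\kappa\in\cC'$ lie in the
closure of $\cK_X$. By Theorem~\ref{known}(iv) there is a point
$(X',\phi')\in\gM^0$ with period $P$ on which $\kappa$ or $-\kappa$ is
K\"ahler. The positive cones agree, so $\kappa\in\cK_{X'}$. The open
set $\cK_{X'}$ then meets $\cK_X$, and Theorem~\ref{known}(v) shows
that the two cones are equal. Hence $\kappa\in\cK_X$.

(iii) By~(ii) every wall class spans a line in $W$. Conversely, a line
in $W$ has a primitive generator $z\in\Lambda$ by~(i). Choose
$P\subset z^\perp$ with $P^\perp\cap\Lambda=\ZZ z$ and a point
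$(X,\phi)\in\gM^0$ with period $P$. By~(ii) the cone $\cK_X$ is one of
the two halves of $\cC_X\setminus z^\perp$, so $z$ is a wall class.
\end{proof}

\section{Polarised families and monodromy}\label{sec:monodromy}

Let $y\in\Lambda$ with $q(y)=e>0$. In this section we study the
intersection of $W$ with the hyperbolic plane
\[
\Pi_y=\{\zeta\in\HH\mid \zeta\perp y\}.
\]
We use Hilbert schemes and Borel's algebraicity theorem, as Gritsenko,
Hulek and Sankaran~\cite{GHS} do for the moduli of polarised
irreducible symplectic manifolds.

By Koll\'ar's effective base point freeness theorem
\cite[Theorem~1.1 and Lemma~1.2]{Ko} there is an integer $k>0$,
depending only on $n$, such that $kL$ is very ample for every
$X\in\gX$ and every ample $L\in\Pic(X)$. We fix such a $k$.

\begin{lemma}\label{family}
There is a projective family over a finite disjoint union $S$ of smooth
quasi-projective varieties with the following properties. Every fibre
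belongs to $\gX$ and has hyperplane class $kL$, where $L$ is ample and
$q(L)=e$; and every such pair $(X,L)$ occurs as a fibre.
\end{lemma}

\begin{proof}
The system $|kL|$ embeds $X$ as a nondegenerate variety of dimension
$2n$ and degree $ck^{2n}e^n$. Such varieties lie in finitely many
Hilbert schemes. In the union of these schemes let $\Sigma$ be the set
of points whose fibre belongs to $\gX$ and has hyperplane class $kL$
with $q(L)=e$. By Theorem~\ref{known}(i) it is open in the classical
topology.

Let $Z$ be an irreducible closed subvariety that meets $\Sigma$. Then
$Z\cap\Sigma$ contains a point that is generic over a countable field
of definition of $Z$. So the geometric generic fibre over $Z$ is a
normal variety that is smooth in codimension~$3$, has quotient
singularities, and carries a symplectic form on its smooth locus. By
Artin approximation the quotient charts can be taken in the \'etale
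topology. The charts and the form therefore spread out, and all fibres
over a smooth Zariski open dense subset $Z'\subset Z$ have these
properties.

By~\cite{Sch} the family over $Z'$ is locally trivial. Hence $h^{2,0}$,
the fundamental group of the smooth locus, and the divisibility and
square of the hyperplane class are constant on $Z'$. As $Z'$ is
connected and meets $\Sigma$, it is contained in $\Sigma$. By
Noetherian induction $\Sigma$ is a finite union of smooth locally
closed subvarieties, and we let $S$ be their disjoint union.
\end{proof}

Let $\Omega_y\subset\Omega$ be the set of planes orthogonal to $y$. It
is the disjoint union of two copies of the unit disc. Let $G$ be a
torsion-free subgroup of finite index in the stabiliser of $y$ in
$\Orth(\Lambda)$. Then $G$ acts freely on $\Omega_y$ and the quotient
is a smooth quasi-projective curve, possibly disconnected. The
$G$-orbits of markings $\phi$ with $\phi(L)=y$ on the fibres in
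Lemma~\ref{family} form a scheme $S_G$, finite and \'etale over $S$.
We obtain a period map
\[
\pi_G\colon S_G\longrightarrow G\backslash\Omega_y .
\]
Borel's theorem~\cite{Bo1} says that a holomorphic map from a
quasi-projective variety to a torsion-free arithmetic quotient of a
bounded symmetric domain is algebraic. Thus $\pi_G$ is a morphism.

\begin{proposition}\label{index}
The group $\Gamma$ has finite index in $\Orth(\Lambda)$.
\end{proposition}

This is known for manifolds (see~\cite{Ve}, \cite{Mar}), and for
singular varieties with $b_2\ge 5$ by Bakker and Lehn~\cite{BL}, who
also use polarised families.

\begin{proof}
It is enough to show that $\gM$ has finitely many components. Choose
$P\in\Omega_y$ such that $P^\perp\cap\Lambda$ has rank~$1$. Every
component contains a point $(X,\phi)$ with period $P$. By
Theorem~\ref{known}(iii) the orbifold $X$ is projective, so $y$ is
ample for one of the markings $\pm\phi$. We therefore need only show
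that finitely many points of $\gM$ have period $P$ and $y$ ample.

All these points are represented in the fibre of $\pi_G$ over the
image of $P$. Each point of that fibre determines a unique marking
with period $P$, and by Theorem~\ref{known}(i) the resulting point of
$\gM$ is locally constant on the fibre. The fibre is algebraic, so it
has finitely many connected components.
\end{proof}

\begin{proposition}\label{plane}
The set $W\cap\Pi_y$ is contained in finitely many $\Gamma$-orbits.
\end{proposition}

\begin{proof}
For $\zeta\in\Pi_y$ put $P_\zeta=(\zeta\oplus\RR y)^\perp$, oriented so
that $P_\zeta\oplus\RR y$ has the orientation chosen by $\gM^0$. This
identifies $\Pi_y$ with a component $\cD_y$ of $\Omega_y$. By
Theorem~\ref{known}(iv),
\begin{equation}\label{ample}
\zeta\in U\quad\Longleftrightarrow\quad
y\text{ is ample on some point of }\gM^0\text{ with period }P_\zeta .
\end{equation}

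By Proposition~\ref{index} we may take $G\subset\Gamma$. Then $G$
preserves $\cD_y$, and the points of $S_G$ whose marked fibres lie in
$\gM^0$ form a union of connected components. According
to~\eqref{ample} their image under $\pi_G$ is
$G\backslash(U\cap\Pi_y)$, so this is a constructible subset of the
irreducible curve $G\backslash\cD_y$. Its complement is countable by
Proposition~\ref{walls}(i), and is therefore finite.
\end{proof}

\section{Ample cones}\label{sec:ample}

We now pass from the plane $\Pi_y$ to a neighbourhood of it. The curve
$G\backslash\cD_y$ need not be compact, and the neighbourhood must keep
its width at the cusps, so openness of the K\"ahler condition is not
enough. We apply the cone theorem to a big divisor, as Hassett and
Tschinkel do in~\cite{HT}, and make the constants uniform.

\begin{lemma}\label{effective}
If $X\in\gX$ and $D\in\Pic(X)\cap\cC_X$, then some positive multiple of
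$D$ is effective.
\end{lemma}

\begin{proof}
This is the usual deformation argument (compare~\cite{Huy}). The line
bundle $D$ extends over the disc in $\Def(X)$ on which its class stays
of type $(1,1)$. Outside a countable subset of the disc, $\Pic(X_t)$
has rank~$1$ and $D_t$ is ample by Theorem~\ref{known}(iii). For such
$t$ and every $m>0$, Kodaira vanishing gives
$h^0(X_t,mD_t)=\chi(X,mD)$. Since $D^{2n}>0$ we can choose $m$ so that
this number is positive. Then $h^0(X,mD)>0$ by upper semicontinuity.
\end{proof}

For $e>0$ we put
\[
M(e)=gck^{2n-1}e^n,\qquad \theta(e)=\frac1{1+8nM(e)} .
\]

\begin{proposition}\label{nef}
Let $X\in\gX$ and let $L\in\Pic(X)$ be ample with $q(L)=e$. Suppose
that $v\in\Pic(X)\otimes\RR$ satisfies $(v,L)=0$ and $-q(v)\le e$. Then
$L+tv$ is ample for $|t|<\theta(e)$.
\end{proposition}

\begin{proof}
We may replace $v$ by $-v$, so it suffices to prove that
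$L+\theta(e)v$ is nef. Nefness is a closed condition, and we may
assume that $v$ is rational with $-q(v)<e$. Then $L+v\in\cC_X$, so by
Lemma~\ref{effective} it is the class of an effective $\QQ$-divisor
$D$. The Fujiki relation gives $v\cdot L^{2n-1}=0$, whence
\begin{equation}\label{degree}
D\cdot(kL)^{2n-1}=ck^{2n-1}e^n .
\end{equation}

Let $x\in X$ and let $\rho\colon(\CC^{2n},0)\to(X,x)$ be the orbifold
chart, which has degree at most $g$. General members
$H_1,\dots,H_{2n-1}\in|kL|$ through $x$ meet the support of $D$ in a
finite set. Comparing local intersection numbers and
using~\eqref{degree}, we find
\begin{align*}
\mult_0\rho^*D&\le(\rho^*D\cdot\rho^*H_1\cdots\rho^*H_{2n-1})_0\\
&=\deg\rho\cdot(D\cdot H_1\cdots H_{2n-1})_x\le M(e).
\end{align*}
Put $\Delta=D/(2M(e))$. Then $\mult_0\rho^*\Delta<1$, so
$(\CC^{2n},\rho^*\Delta)$ is klt near $0$. The chart is \'etale in
codimension~$1$, and therefore $(X,\Delta)$ is klt near $x$
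\cite[Proposition~5.20]{KM}. This holds for every $x$.

By the cone theorem \cite[Theorem~3.7]{KM}, the closed cone of curves
of a projective klt pair $(X,\Delta)$ is generated by its
$(K_X+\Delta)$-non-negative part and by curves $C$ with
\[
0<-(K_X+\Delta)\cdot C\le 2\dim X .
\]
Here $K_X=0$ and $L\cdot C\ge 1$, so $\Delta+4nL$ is nef. This class is
a positive multiple of $L+\theta(e)v$.
\end{proof}

We write $p_y\colon\HH\to\Pi_y$ for the orthogonal projection. If
$\zeta=\RR x$ with $q(x)=-1$, then
\begin{equation}\label{projection}
p_y(\zeta)=\RR\Big(x-\frac{(x,y)}{e}\,y\Big),\qquad
\sinh\dist(\zeta,\Pi_y)=\frac{|(x,y)|}{\sqrt e}.
\end{equation}
Define $\delta(e)>0$ by $\tanh\delta(e)=\theta(e)$.

\begin{corollary}\label{collar}
Let $y\in\Lambda$ with $q(y)=e>0$. If $\zeta\in W$ and
$\dist(\zeta,\Pi_y)<\delta(e)$, then $p_y(\zeta)\in W$.
\end{corollary}

\begin{proof}
The point $\zeta$ is rational, and so is $\zeta_0=p_y(\zeta)$. Choose a
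real generator $v$ of $\zeta_0$ with $q(v)=-e$. Then
$\zeta=\RR(v+ty)$, where $|t|=\tanh\dist(\zeta,\Pi_y)<\theta(e)$.

Suppose that $\zeta_0\in U$. By~\eqref{ample} there is a point
$(X,\phi)\in\gM^0$ with period $P=P_{\zeta_0}$ on which $y$ is ample.
Since $\zeta_0$ is rational we have $v\in\Pic(X)\otimes\RR$. By
Proposition~\ref{nef} the class $\kappa=y+tv$ is ample, hence K\"ahler.
But $(\kappa,v+ty)=0$, so $\zeta^\perp=P\oplus\RR\kappa$ and
$\zeta\in U$. This is a contradiction.
\end{proof}

\section{Boundedness of wall classes}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\gX$ be a deformation class of irreducible symplectic manifolds or
orbifolds with $b_2=4$. Then $W$ is a finite union of $\Gamma$-orbits.
There is a constant $B$ such that every wall class $z$ of every
$X\in\gX$ satisfies
\[
-B\le q(z)<0 .
\]
\end{theorem}

The proof has two parts: one concerns points of $\HH$, and the other
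concerns the cusps.

\begin{lemma}\label{discrete}
Every point of $W$ is isolated in $W$.
\end{lemma}

\begin{proof}
Let $\zeta_0\in W$. It is rational, so $\Lambda\cap\zeta_0^\perp$ is a
positive definite lattice of rank~$3$. Choose linearly independent
vectors $y_1$ and $y_2$ in it. The group $\Gamma$ acts properly
discontinuously on $\HH$, so by Proposition~\ref{plane} the point
$\zeta_0$ is isolated in $W\cap\Pi_{y_i}$ for $i=1,2$.

Let $\zeta\in W$ be sufficiently close to $\zeta_0$. Then
$p_{y_i}(\zeta)$ is close to $\zeta_0$, and it lies in $W\cap\Pi_{y_i}$
by Corollary~\ref{collar}. Hence $p_{y_i}(\zeta)=\zeta_0$ for both
values of $i$. It follows that
\[
\zeta\subset(\zeta_0\oplus\RR y_1)\cap(\zeta_0\oplus\RR y_2)=\zeta_0 .
\qedhere
\]
\end{proof}

If $f\in\Lambda$ is primitive and isotropic, we define the height of
$\zeta=\RR x\in\HH$ at the cusp $f$ by
\[
\hgt_f(\zeta)=\frac{\sqrt{-q(x)}}{|(x,f)|}.
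\]
The denominator does not vanish, because $f^\perp$ is positive
semi-definite. The sets $\{\hgt_f>h\}$ are the horoballs centred
at~$f$.

\begin{lemma}\label{cusp}
The function $\hgt_f$ is bounded on $W$.
\end{lemma}

\begin{proof}
Choose $y\in\Lambda\cap f^\perp$ not proportional to $f$. Then
$e=q(y)>0$. By Proposition~\ref{plane} there is a constant $B_y$ such
that the primitive generator $z$ of any point of $W\cap\Pi_y$ satisfies
$-q(z)\le B_y$. Since $|(z,f)|\ge 1$, we have
\begin{equation}\label{height}
\hgt_f\le\sqrt{B_y}\qquad\text{on }W\cap\Pi_y .
\end{equation}

For $a\in 2\ZZ y$ consider the Eichler transvection
\[
x\longmapsto x+(x,f)a-(x,a)f-\tfrac12q(a)(x,f)f .
\]
These transvections form an infinite cyclic subgroup of
$\Orth(\Lambda)$. They fix $f$ and send $y$ to $y-(y,a)f$. By
Proposition~\ref{index} there are therefore $\gamma\in\Gamma$ and an
integer $m>0$ with $\gamma f=f$ and $\gamma y=y+mf$.

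Let $\zeta=\RR x\in W$ with $q(x)=-1$, and put
$h=\hgt_f(\zeta)=|(x,f)|^{-1}$. The element $\gamma$ preserves $W$ and
$\hgt_f$, and
\[
(\gamma^{-j}x,y)=(x,y)+jm(x,f)\qquad(j\in\ZZ).
\]
So we may assume that $|(x,y)|\le m/h$. If
$h>m/(\sqrt e\,\sinh\delta(e))$, then $\dist(\zeta,\Pi_y)<\delta(e)$
by~\eqref{projection}, and $p_y(\zeta)\in W\cap\Pi_y$ by
Corollary~\ref{collar}. The generator $x'=x-(x,y)y/e$ of $p_y(\zeta)$
satisfies
\[
(x',f)=(x,f),\qquad -q(x')=1+(x,y)^2/e\ge 1 .
\]
In this case, therefore, $h\le\hgt_f(p_y(\zeta))\le\sqrt{B_y}$
by~\eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{index} the group $\Gamma$ is arithmetic. Reduction
theory (see~\cite{Bo2}) shows that there are finitely many
$\Gamma$-orbits of primitive isotropic vectors, and that for every
$h>0$ the set
\[
\HH_h=\{\zeta\in\HH\mid\hgt_f(\zeta)\le h
\text{ for all primitive isotropic }f\in\Lambda\}
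\]
is compact modulo $\Gamma$. This includes the case where $\Lambda$ is
anisotropic and $\HH_h=\HH$.

As $W$ is $\Gamma$-invariant, Lemma~\ref{cusp} gives $W\subset\HH_h$
for some $h$. Hence there is a compact set $K\subset\HH$ that meets
every $\Gamma$-orbit in $W$. The set $W\cap K$ is compact by
Proposition~\ref{walls}(i) and discrete by Lemma~\ref{discrete}, so it
is finite. This proves the first assertion.

Every $X\in\gX$ has a marking that places it in $\gM^0$. By
Proposition~\ref{walls}(iii) its wall classes are then primitive
generators of points of $W$, so their squares take finitely many
values.
\end{proof}

\begin{corollary}\label{all}
In every deformation class of irreducible symplectic manifolds, with no
condition on $b_2$, the squares of the primitive MBM classes are
bounded.
\end{corollary}

\begin{proof}
A primitive MBM class is a parallel transport of a wall class. If
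$b_2=3$ there are none. The case $b_2=4$ is Theorem~\ref{main}, and the
case $b_2\ge 5$ is the theorem of Amerik and Verbitsky~\cite{AV3},
\cite{AV5}.
\end{proof}

\begin{remark}
The width $\delta(e)$ is explicit, but the constant $B$ is not. The
proof does not count the orbits in Proposition~\ref{plane}, and near an
irrational point of $\HH$ it uses only the openness of $U$.
\end{remark}

\begin{question}
For $b_2=4$, can $B$ be bounded explicitly in terms of $n$, $c$, $g$
and the discriminant of $\Lambda$?
\end{question}

\section{Automorphisms}\label{sec:aut}

We call an automorphism of $X$ hyperbolic if it has a real eigenvalue
greater than~$1$ on $H^2(X,\RR)$. Amerik and Verbitsky~\cite{AV4}
showed that every irreducible symplectic manifold with $b_2\ge 5$ has a
projective deformation with a hyperbolic automorphism. Their method is
to find Picard lattices that represent no small negative numbers.
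Theorem~\ref{main} allows us to use it when $b_2=4$.

\begin{theorem}\label{dense}
Consider a family of irreducible symplectic manifolds or orbifolds with
$b_2=4$ over a connected complex manifold $T$, with a relatively ample
line bundle and non-constant period map. Then the points $t\in T$ for
which $X_t$ has a hyperbolic automorphism are dense in $T$.
\end{theorem}

The congruence conditions in the following lemma are of the kind used
in~\cite[Section~2.2]{ASV}.

\begin{lemma}\label{binary}
Let $y\in\Lambda$ with $q(y)=e>0$, and let $B\ge 1$ be an integer. There
is a dense set of rational points $\zeta\in\Pi_y$ such that the lattice
$N_\zeta=\Lambda\cap(\zeta\oplus\RR y)$ contains no non-zero vector $u$
with $-B\le q(u)\le 0$.
\end{lemma}

\begin{proof}
Put $\Lambda_y=\Lambda\cap y^\perp$. For each $b\in\{1,\dots,B\}$ choose
a prime $p_b$ not dividing $2eb\det\Lambda_y$ such that $-eb$ is not a
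square modulo $p_b$. If $p$ is one of these primes, the ternary form on
$\Lambda_y/p\Lambda_y$ is nondegenerate and has a non-zero isotropic
vector. This vector lifts to $x_p\in\Lambda_y$ with
$q(x_p)\equiv p\pmod{p^2}$.

The vectors $x\in\Lambda_y$ with $x\equiv x_p\pmod{p^2\Lambda_y}$ for
all these $p$ form a coset of a sublattice of finite index. Those of
negative square therefore span a dense set of lines $\zeta\in\Pi_y$.
Let $x_0$ be a primitive generator of such a line. Since
$x\notin p\Lambda_y$, each of our primes divides $q(x_0)$ exactly once.

If $u\in N_\zeta$ then $eu=(u,y)y+jx_0$ for some $j\in\ZZ$, so
\[
e^2q(u)=e(u,y)^2+j^2q(x_0).
\]
Thus $e\,q(u)$ is a square modulo $p_b$, which excludes $q(u)=-b$. If
$u\ne 0$ and $q(u)=0$, then $e(u,y)^2=-j^2q(x_0)\ne 0$. This is
impossible, because the $p_1$-adic valuation is even on the left and
odd on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
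We pass to the universal cover of $T$ and mark the family so that its
fibres lie in $\gM^0$. Let $y$ be the class of the polarisation. The
period map $T\to\cD_y\cong\Pi_y$ is a non-constant holomorphic map to a
disc, so it is open. Take an integer $B\ge 1$ as in
Theorem~\ref{main}. It is enough to prove that a fibre $(X,\phi)$ has a
hyperbolic automorphism if its period is $P_\zeta$, with $\zeta$ as in
Lemma~\ref{binary}.

We have $\Pic(X)=N_\zeta$, and this lattice contains no generator of a
point of $W$. Hence $\cK_X=\cC_X$ by Proposition~\ref{walls}. The
binary lattice $N_\zeta$ is indefinite and anisotropic, so it has an
isometry with eigenvalues $\varepsilon$ and $\varepsilon^{-1}$, where
$\varepsilon>1$. Some power of it acts trivially on
$N_\zeta^\vee/N_\zeta$, and so extends to an isometry of $\Lambda$ that
is the identity on $N_\zeta^\perp$. By Proposition~\ref{index} a
further power $\gamma$ lies in $\Gamma$.

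The points $(X,\phi)$ and $(X,\gamma\phi)$ of $\gM^0$ have the same
period and the same K\"ahler cone. By Theorem~\ref{known}(v) the
isometry $\gamma$ is induced by an automorphism of $X$, which is
hyperbolic.
\end{proof}

\begin{corollary}
An irreducible symplectic manifold has a projective deformation with a
hyperbolic automorphism if and only if $b_2\ge 4$.
\end{corollary}

\begin{proof}
If $b_2=3$ the Beauville form is definite and its isometry group is
finite. If $b_2=4$ we choose a projective deformation, which exists by
Theorem~\ref{known}(ii) and~(iii), and apply Theorem~\ref{dense} to its
one-dimensional space of polarised deformations. The case $b_2\ge 5$ is
the theorem of~\cite{AV4}.
\end{proof}

\end{document}
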